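\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fa}{\mathcal{F}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Critical moments and tail universality of\\ circular $\beta$-ensemble characteristic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article concerns the moments of moments of the characteristic polynomial of the circular $\beta$-ensemble, on the line that separates subcritical from supercritical growth. For every $\beta>0$ and every real critical exponent $k>1$ we find the leading order term explicitly, which proves a conjecture of Keating and Wong. We show that the same formula describes the entire transition between the two regimes. We also prove that the power law tail of Gaussian multiplicative chaos already holds for finite matrices, up to a threshold whose exponent is sharp. The proofs, which resemble the splitting approach to tail universality of critical chaos, use a martingale built from Verblunsky coefficients.
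\end{abstract}

\tableofcontents

\section{Introduction}

Let $\theta_1,\dots,\theta_N$ be distributed according to the circular $\beta$-ensemble (C$\beta$E), that is, with density proportional to $\prod_{j<l}|e^{i\theta_j}-e^{i\theta_l}|^\beta$, where $\beta>0$. For $\beta=2$ these are the eigenangles of a Haar unitary matrix. Write
\[
X_N(\theta)=\prod_{j=1}^N\big(1-e^{i(\theta-\theta_j)}\big),\qquad \av{u}=\frac1{2\pi}\int_{-\pi}^{\pi}u(\theta)\,d\theta .
\]
The \emph{moments of moments} of the characteristic polynomial are
\[
\mathrm{MoM}_N(q,s)=\EE\big[\av{|X_N|^{2s}}^q\big],\qquad q,s>0 .
\]
They are central to the work of Fyodorov, Hiary and Keating \cite{FHK,FK} on large values of characteristic polynomials and of the Riemann zeta function. Their growth is governed by
\[
k=\frac{\beta}{2s^2},\qquad \psi(q)=(q-1)\Big(\frac qk-1\Big).
\]
We assume throughout that $k>1$. The one-point moment $\EE|X_N(0)|^{2s}$ is an explicit product of order $N^{1/k}$, so we divide by it. For a continuous function $g\ge0$ on the circle put
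\[
Z_N(g)=\frac{\av{g\,|X_N|^{2s}}}{\EE|X_N(0)|^{2s}},\qquad Z_N=Z_N(1).
\]
The predictions of \cite{FK} are that $\EE[Z_N^q]$ converges when $q<k$, and grows like $N^{\psi(q)}$ when $q>k$. Our subject is the critical exponent $q=k$ and its neighbourhood.

\subsection{Main result: universal moment profile at criticality}

The variable $Z_N$ approximates the total mass of a subcritical Gaussian multiplicative chaos (GMC). The convergence below is due to Lambert and Najnudel \cite{LN}. The law of the limit was predicted in \cite{FB} and established in \cite{Rem,CN}.

\begin{theo}[\cite{LN,Rem,CN}]\label{theo:known}
Let $k>1$. Then $Z_N$ converges in distribution to $Z=\mathbf e^{-1/k}/\Gamma(1-1/k)$, where $\mathbf e$ is a standard exponential variable. In particular, with $C_k=\Gamma(1-1/k)^{-k}$,
\begin{equation}\label{eq:FB}
\PP(Z>t)=1-\exp(-C_kt^{-k}),\qquad \EE[Z^q]=\frac{\Gamma(1-q/k)}{\Gamma(1-1/k)^q}\quad(q<k).
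\end{equation}
\end{theo}

The $k$-th moment of $Z$ diverges logarithmically. Keating and Wong \cite{KW} computed the rate of this divergence for regularised GMC. They conjectured that random matrices behave in the same way, which in our normalisation reads
\[
\EE[Z_N^k]\sim(k-1)\,C_k\log N .
\]
We prove this, and more.

\begin{theo}\label{theo:main}
Let $\beta,s>0$ with $k=\beta/(2s^2)>1$, and let $g\ge0$ be continuous and not identically zero. For every sequence $q_N\to k$,
\begin{equation}\label{eq:main}
\EE\big[Z_N(g)^{q_N}\big]\overset{N\to\infty}{\sim}\frac{(k-1)\av{g^k}}{\Gamma(1-1/k)^k}\cdot\frac{N^{\psi(q_N)}-1}{\psi(q_N)},
\end{equation}
where the last fraction means $\log N$ if $q_N=k$.
\end{theo}

For unitary matrices, $\EE|X_N(0)|^{2s}\sim N^{s^2}G(1+s)^2/G(1+2s)$, where $G$ is the Barnes function. Hence, for every real $k>1$,
\[
\mathrm{MoM}_N\big(k,k^{-1/2}\big)\sim\frac{k-1}{\Gamma(1-1/k)^k}\left[\frac{G(1+k^{-1/2})^2}{G(1+2k^{-1/2})}\right]^kN\log N .
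\]

\begin{rem}
There is a heuristic for the constant. The mass of a GMC on an arc of length $1/N$, tilted by its $k$-th power, is about $N^{1-1/k}$. As $X_N$ has no structure on smaller scales, one expects the tail $C_kt^{-k}$ to be cut off at that level. Integrating $kt^{k-1}\cdot C_kt^{-k}$ up to the cut-off gives $(k-1)C_k\log N$. Theorem \ref{theo:tail} below confirms this picture.
\end{rem}

\paragraph{On the transition.} No rate of convergence is imposed on $q_N$. If $(k-q_N)\log N\to\infty$, then \eqref{eq:main} matches the pole of \eqref{eq:FB}. If $(q_N-k)\log N\to\infty$, it shows that the coefficient of $N^{\psi(q)}$ in the supercritical regime has the opposite pole. In between, $q_N=k+a/\log N$ gives
\[
\EE[Z_N^{q_N}]\sim kC_k\,\frac{e^{a(1-1/k)}-1}{a}\,\log N .
\]

\paragraph{On the range of parameters.} The endpoint $k=1$ is not treated here. It corresponds to critical chaos, for which we refer to \cite{LNPZ}.

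\subsection{Previous work and our approach}

For $\beta=2$, Claeys and Krasovsky \cite{CK} determined the asymptotics of the second moment for all $s$, including the critical value. Bailey and Keating \cite{BK} and Assiotis and Keating \cite{AK} treated integer $q$ and $s$. Fahs \cite{Fah} obtained the order of magnitude in all three regimes for integer $q$, and Keating and Wong \cite{KW} verified their conjecture for integer $k$. For general $\beta$, integer parameters were studied by Assiotis \cite{Ass}, and the supercritical regime with real exponents was settled by Assiotis and Najnudel \cite{AN}.

The critical results in this list expand the $k$-th power into a $k$-fold integral of a Toeplitz determinant, so they need $\beta=2$ and an integer $k$. To our knowledge, the conjecture was open for non-integer $k$ at every $\beta$, and so was the uniform formula \eqref{eq:main}. None of the results in the list is used below.

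Our argument has parallels with Wong's proof of tail universality for critical GMC \cite{Won}. There, a splitting lemma shows that a large mass is produced by one piece of the domain at a time, because cross terms between pieces are of lower order. The leading coefficient is then additive and the same for all pieces, and it can be evaluated in a single convenient example. Here too one piece dominates at a time, with pieces indexed by scale as well as by position. The Gaussian tools of \cite{Won} are not available, and we work instead with a martingale $M_n$ that approximates $Z_n$. The steps are as follows.

\begin{itemize}
\item[(i)] We split the circle into arcs of length $1/n$. If no arc carries a sizeable fraction of the mass, then $M_{2n}$ is close to $M_n$. Otherwise the mass is controlled by a one-point moment. This dichotomy gives $\EE M_{2n}^q-\EE M_n^q=O(n^{\psi(q)})$, with no logarithmic loss at $q=k$.
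\item[(ii)] We localise at the dominant arc and show that $n^{-\psi(q)}(\EE M_{2n}^q-\EE M_n^q)$ has a limit as $n\to\infty$ and $q\to k$.
\item[(iii)] We evaluate this limit by summing over all dyadic scales for $q<k$ and comparing with \eqref{eq:FB}.
\end{itemize}

The change of measure in (ii) produces the circular Jacobi coefficients of \cite{BNR}, and it also underlies \cite{AN}. The summation by parts in Appendix \ref{app:two} and the diffusion limit in Appendix \ref{app:local} follow ideas of Killip and Stoiciu \cite{KS}; see also Li and Valk\'o \cite{LV}. We prove the versions that we need.

\subsection{Tail probability at finite $N$}

Power law tails for general GMCs were obtained in \cite{RV,Won2}. For $Z_N$, Theorem \ref{theo:known} gives information only when $N\to\infty$ is taken before $t\to\infty$. The same splitting estimates allow us to take the two limits together.

\begin{theo}\label{theo:tail}
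Let $k>1$ and $\epsilon_0\in(0,1/2)$, and put $T_N^\pm=N^{1-1/k}\exp\big(\pm(\log N)^{1/2+\epsilon_0}\big)$. For every sequence $t_N\to\infty$,
\[
\lim_{N\to\infty}t_N^k\,\PP(Z_N>t_N)=
\begin{cases}
\Gamma(1-1/k)^{-k}&\text{if }t_N\le T_N^-\text{ for all }N,\\
0&\text{if }t_N\ge T_N^+\text{ for all }N.
\end{cases}
\]
\end{theo}

We do not determine the profile of the tail between $T_N^-$ and $T_N^+$.

\subsection{Outline of the paper}

Section \ref{sec:prelim} introduces the martingale and states its one- and two-point estimates. Section \ref{sec:proof} proves Theorems \ref{theo:main} and \ref{theo:tail}. The proofs of the two-point estimate and of the local limit are given in Appendices \ref{app:two} and \ref{app:local}.

\section{Preliminaries}\label{sec:prelim}

Constants may depend on $\beta,s,g$ and may change from line to line. They are locally uniform in all exponents. We write $|\theta-\theta'|$ for the distance on the circle.

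\subsection{Verblunsky coefficients}

Let $\eta,\alpha_0,\alpha_1,\dots$ be independent and rotation invariant complex variables, with $|\eta|=1$ and $|\alpha_j|^2\sim\mathrm{Beta}(1,\beta(j+1)/2)$. Then
\[
\sigma_j^2:=\EE|\alpha_j|^2=\frac{2}{\beta j}+O(j^{-2}),\qquad \EE|\alpha_j|^4=O(j^{-2}).
\]
Put $\Fa_n=\sigma(\alpha_0,\dots,\alpha_{n-1})$ and $\EE_n=\EE[\,\cdot\mid\Fa_n]$. Starting from $\lambda_0=0$, and using the principal logarithm, define
\begin{equation}\label{eq:rec}
\Psi_j(\theta)=(j+1)\theta-2\Im\lambda_j(\theta),\qquad
\lambda_{j+1}(\theta)=\lambda_j(\theta)+\log\big(1-\alpha_je^{i\Psi_j(\theta)}\big).
\end{equation}
This is the Szeg\H{o} recursion for the logarithm of the reversed orthogonal polynomials.

\begin{lem}[\cite{KN,KS}; see also {\cite[Section 2]{CMN}}]\label{lem:KN}
As a function of $\theta$, $X_N$ has the law of $e^{\lambda_{N-1}(\theta)}\big(1-\eta e^{i\Psi_{N-1}(\theta)}\big)$.
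\end{lem}

We realise $X_N$ in this way from now on. Two facts follow from rotation invariance. First, for fixed $\theta$ the variable $\alpha_je^{i\Psi_j(\theta)}$ is independent of $\Fa_j$ and has the law of $\alpha_j$. Second, the law of $(\lambda_n)_{n\ge0}$ is invariant under rotations of the circle, because replacing every $\alpha_j$ by $\alpha_je^{i(j+1)\theta_0}$ shifts the argument by $\theta_0$. Define
\[
f_n(\theta)=\frac{e^{2s\Re\lambda_n(\theta)}}{\EE\, e^{2s\Re\lambda_n(\theta)}},\qquad M_n(g)=\av{gf_n},\qquad M_n=M_n(1).
\]
Then $M_n(g)$ is a non-negative martingale. We write $M_\infty$ for the almost sure limit of $M_n$. By Lemma \ref{lem:KN},
\begin{equation}\label{eq:ZN}
Z_N(g)=\big\langle g\,f_{N-1}\,h(\eta e^{i\Psi_{N-1}})\big\rangle,\qquad h(w)=\frac{|1-w|^{2s}}{\EE|1-\eta|^{2s}} .
\end{equation}
The function $h$ is continuous on the unit circle and has mean one.

\subsection{One- and two-point estimates}

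For $1\le n\le m$, $a\ge0$ and $t\in\mathbb R$, let
\[
Y^{a,t}_{n,m}(\theta)=\exp\big(a\Re(\lambda_m-\lambda_n)(\theta)+it\Im(\lambda_m-\lambda_n)(\theta)\big).
\]
For fixed $\theta$ this variable is independent of $\Fa_n$, and its law does not depend on $\theta$. Jensen's inequality gives $\EE Y^{a,0}_{n,m}\ge1$.

\begin{lem}\label{lem:two}
Let $K\ge2$, $a,a'\in[0,K]$ and $t,t'\in[-K,K]$.
\begin{itemize}
\item[(i)] $\EE Y^{a,t}_{n,m}=\prod_{j=n}^{m-1}\big(1+\frac{a^2-t^2}{2\beta j}+O_K(j^{-2})\big)$.
\item[(ii)] If $m\le Kn$, then almost surely
\[
\Big|\EE_n\big[Y^{a,t}_{n,m}(\theta)Y^{a',t'}_{n,m}(\theta')\big]-\EE Y^{a,t}_{n,m}\,\EE Y^{a',t'}_{n,m}\Big|\le\frac{C_K}{1+n|\theta-\theta'|}.
\]
\end{itemize}
\end{lem}

The proof is in Appendix \ref{app:two}. By (i), there is a positive continuous function $c$ such that, locally uniformly in $a\ge0$,
\begin{equation}\label{eq:one}
e_n(a):=\EE f_n(0)^a=(c(a)+o(1))\,n^{a(a-1)/k}.
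\end{equation}

\section{Main proofs}\label{sec:proof}

Sections \ref{subsec:split} and \ref{subsec:partial} carry out step (i), and Section \ref{subsec:universal} step (ii). In Section \ref{subsec:last} we return from the martingale to the characteristic polynomial. The constant is identified in Section \ref{subsec:const}, and the tail is treated in Section \ref{subsec:tail}.

\subsection{The splitting lemma}\label{subsec:split}

Fix $r$ with $1<r<\min(k,4/3)$, so that $\psi(r)<0$. Define
\[
A_n(a)=n^{1-a}\av{f_n^a},\qquad \kappa_n=\frac{A_n(r)}{M_n^r},\qquad \bar\kappa_n=\min(\kappa_n,1).
\]
By \eqref{eq:one}, $\EE A_n(a)=(c(a)+o(1))n^{\psi(a)}$. The ratio $\kappa_n$ measures concentration: when it is small, each arc of length $1/n$ carries a small fraction of $M_n$.

\begin{lem}\label{lem:split}
\begin{itemize}
\item[(i)] For $p\ge r$ and $n\le m\le Kn$,
\[
\EE_n|M_m(g)-M_n(g)|^p\le C_K\,M_n^p\,\bar\kappa_n^{\,\min(p/r,\,3/2)} .
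\]
\item[(ii)] For $q>r$ and $\epsilon>0$, we have $\EE\big[M_n^q(1+\kappa_n);\,\kappa_n>\epsilon\big]\le C_\epsilon\, n^{\psi(q)}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Cut the circle into $n$ equal arcs $I_j$, indexed by $\mathbb Z/n\mathbb Z$, and put $\mu_j=\av{1_{I_j}f_n}$. Jensen's inequality gives $\sum_j\mu_j^r\le A_n(r)$. The sequence $(1+|j|)^{-1}$ lies in $\ell^{r/(2r-2)}$, since $r<2$. Young's convolution inequality therefore yields
\begin{equation}\label{eq:cross}
\iint\frac{f_n(\theta)f_n(\theta')}{1+n|\theta-\theta'|}\,d\theta\, d\theta'\le C\sum_{j,l}\frac{\mu_j\mu_l}{1+|j-l|}\le C\Big(\sum_j\mu_j^r\Big)^{2/r}\le CM_n^2\kappa_n^{2/r}.
\end{equation}
Let $x=(M_m(g)-M_n(g))/M_n$. This is the average of $g\,(f_m/f_n-1)$ under the $\Fa_n$-measurable probability density $f_n/M_n$. Hence Lemma \ref{lem:two}(i) and Jensen's inequality bound every conditional moment of $x$ by a constant. Lemma \ref{lem:two}(ii) and \eqref{eq:cross} then give $\EE_nx^2\le C\bar\kappa_n^{2/r}$.

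For $p\le2$ the claim follows from Jensen's inequality. For $p>2$, put $\vartheta=3r/4<1$. By H\"older's inequality and the bound on higher moments, $\EE_n|x|^p\le C(\EE_nx^2)^{\vartheta}\le C\bar\kappa_n^{3/2}$.

(ii) H\"older's inequality gives $A_n(r)\le M_n^{(q-r)/(q-1)}A_n(q)^{(r-1)/(q-1)}$, that is,
\begin{equation}\label{eq:conc}
M_n^q\le\kappa_n^{-(q-1)/(r-1)}A_n(q).
\end{equation}
Since $q>r$, we have $M_n^q(1+\kappa_n)\le C_\epsilon A_n(q)$ on $\{\kappa_n>\epsilon\}$. Now take expectations.
\end{proof}

\subsection{A partial moment result}\label{subsec:partial}

Fix a compact interval $U\subset(r,\infty)$, with $k$ in its interior, on which $\psi\ge\psi(r)/4$. The next lemma shows that a single factor of $\kappa_n$ removes the logarithmic divergence.

\begin{lem}\label{lem:partial}
For $q\in U$ and $n\ge1$, we have $B_n:=\EE[M_n^q\kappa_n]\le Cn^{\psi(q)}$.
\end{lem}

\begin{proof}
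Note that $B_n=\EE[M_n^{q-r}A_n(r)]$. Let $n\le m\le2n$ and $x=M_m/M_n-1$. Since $f_m(\theta)/f_n(\theta)$ is independent of $\Fa_n$,
\[
\EE_nA_m(r)=\rho_{n,m}A_n(r),\qquad \rho_{n,m}=\frac{\EE A_m(r)}{\EE A_n(r)} .
\]
The numbers $\rho_{n,m}$ are bounded, and $\rho_{n,2n}\to2^{\psi(r)}$. Minkowski's inequality gives $\EE_n[A_m(r)^2]\le CA_n(r)^2$. Also $|(1+x)^{q-r}-1|\le C(|x|+|x|^{\max(q-r,1)})$, and by Lemma \ref{lem:split}(i) this has conditional $L^2$ norm at most $C\bar\kappa_n^{3/4}$. By Cauchy--Schwarz,
\[
\EE_n\big[M_m^{q-r}A_m(r)\big]\le\big(\rho_{n,m}+C\bar\kappa_n^{3/4}\big)M_n^{q-r}A_n(r).
\]
Split according to whether $\kappa_n\le\epsilon$, and apply Lemma \ref{lem:split}(ii). This gives
\begin{equation}\label{eq:contract}
B_m\le\big(\rho_{n,m}+C\epsilon^{3/4}\big)B_n+C_\epsilon n^{\psi(q)} .
\end{equation}
Choose $\epsilon$ and $n_0$ so that $\rho_{n,2n}+C\epsilon^{3/4}\le2^{\psi(r)/2}$ for $n\ge n_0$. Then $b_n=n^{-\psi(q)}B_n$ satisfies $b_{2n}\le2^{\psi(r)/4}b_n+C$. As $2^{\psi(r)/4}<1$, the sequence $b_n$ is bounded along $n=2^jn_0$. The values in between are covered by \eqref{eq:contract}. The values $n\le n_0$ cause no difficulty, because each $f_n$ is bounded.
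\end{proof}

\begin{cor}\label{cor:incr}
There is $\varsigma>0$ such that, for $q\in U$ and $n\le m\le2n$,
\begin{gather}
0\le\EE_n[M_m(g)^q]-M_n(g)^q\le CM_n^q\,\bar\kappa_n^{1+\varsigma},\label{eq:condincr}\\
0\le\EE M_m(g)^q-\EE M_n(g)^q\le Cn^{\psi(q)},\qquad \EE|M_m-M_n|^q\le Cn^{\psi(q)} .\label{eq:incr}
\end{gather}
\end{cor}

\begin{proof}
For $u\ge0$ and $u+v\ge0$,
\[
0\le(u+v)^q-u^q-qu^{q-1}v\le C\big(|v|^q+1_{\{q>2\}}u^{q-2}v^2\big).
\]
Take $u=M_n(g)\le CM_n$ and $v=M_m(g)-M_n(g)$. The linear term has conditional mean zero, so Lemma \ref{lem:split}(i) gives \eqref{eq:condincr} with $1+\varsigma=\min(3/2,\,r^{-1}\min U)$. Both bounds in \eqref{eq:incr} now follow from Lemmas \ref{lem:split}(i) and \ref{lem:partial}.
\end{proof}

\subsection{Universality of increments}\label{subsec:universal}

Define a probability measure, depending on $n$ and $q$, by
\[
d\PP^*=\frac{f_n(0)^q}{e_n(q)}\,d\PP .
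\]
We look at the field near the origin on the scale $1/n$. Put
\[
V(x)=\frac{f_n(x/n)}{f_n(0)},\quad V'(x)=\frac{f_{2n}(x/n)}{f_n(0)},\quad
R_a=\int_{-\pi n}^{\pi n}V(x)^a\frac{dx}{2\pi},\quad R'=\int_{-\pi n}^{\pi n}V'(x)\frac{dx}{2\pi}.
\]
Then
\begin{equation}\label{eq:dict}
A_n(a)=\big(f_n(0)/n\big)^aR_a,\qquad \kappa_n=R_r/R_1^r,\qquad M_{2n}/M_n=R'/R_1 .
\end{equation}

\begin{lem}\label{lem:local}
The following hold under $\PP^*$.
\begin{itemize}
\item[(i)] The contributions of $\{|x|>L\}$ to $R_1,R_r,R_q$ and $R'$ tend to $0$ in probability as $L\to\infty$, uniformly in $n$ and in $q$ near $k$.
\item[(ii)] As $n\to\infty$ and $q\to k$, the vector $(R_1,R_r,R_q,R')$ converges in distribution. The limit does not depend on how $(n,q)$ approaches $(\infty,k)$, and its coordinates lie in $(0,\infty)$.
\end{itemize}
\end{lem}

The proof is postponed to Appendix \ref{app:local}. We use the lemma to show that every dyadic scale contributes the same coefficient.

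\begin{lem}\label{lem:universal}
There is a constant $\mathfrak a\ge0$, not depending on $g$, such that
\[
\lim_{n\to\infty,\ q\to k}n^{-\psi(q)}\big(\EE M_{2n}(g)^q-\EE M_n(g)^q\big)=\mathfrak a\,\av{g^k}.
\]
\end{lem}

\begin{proof}
Let $\chi:[0,\infty)\to[0,1]$ be continuous, equal to $0$ on $[0,\epsilon/2]$ and to $1$ on $[\epsilon,\infty)$. Put
\[
H=\big(M_{2n}(g)^q-M_n(g)^q\big)\chi(\kappa_n).
\]
By \eqref{eq:condincr} and Lemma \ref{lem:partial},
\begin{equation}\label{eq:cut}
0\le\EE M_{2n}(g)^q-\EE M_n(g)^q-\EE H\le C\epsilon^{\varsigma}n^{\psi(q)} .
\end{equation}
Insert $1=\int f_n(\theta)^q\av{f_n^q}^{-1}\frac{d\theta}{2\pi}$ into $\EE H$, and rotate $\theta$ to the origin. Using \eqref{eq:dict}, we get
\begin{equation}\label{eq:loc}
\EE H=\EE A_n(q)\int_{-\pi}^{\pi}\EE^*\left[\chi\Big(\frac{R_r}{R_1^r}\Big)\frac{(R'_\theta)^q-(R_\theta)^q}{R_q}\right]\frac{d\theta}{2\pi}.
\end{equation}
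Here $R_\theta$ and $R'_\theta$ are defined like $R_1$ and $R'$, with the extra weight $g(\theta+x/n)$.

The variable inside $\EE^*$ is bounded in $L^2(\PP^*)$ by a constant depending only on $\epsilon$ and $g$. Indeed, \eqref{eq:conc} gives $R_1^q\le C_\epsilon R_q$ wherever $\chi\ne0$. Moreover $R'/R_1=M_{2n}/M_n$ has bounded conditional moments given $\Fa_n$, and $d\PP^*/d\PP$ is $\Fa_n$-measurable.

By Lemma \ref{lem:local} and the continuity of $g$, both $R_\theta-g(\theta)R_1$ and $R'_\theta-g(\theta)R'$ tend to $0$ in probability. Lemma \ref{lem:local}(ii) then shows that the expectation in \eqref{eq:loc} converges to $g(\theta)^k$ times a number that does not depend on $g$ or $\theta$. By dominated convergence and \eqref{eq:one},
\[
n^{-\psi(q)}\EE H\to\mathfrak a_\epsilon\av{g^k}
\]
for some $\mathfrak a_\epsilon\ge 0$. Now \eqref{eq:cut} with $g\equiv1$ shows that $\mathfrak a_\epsilon$ converges as $\epsilon\to0$. The same inequality for general $g$ finishes the proof.
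\end{proof}

\subsection{The last Verblunsky coefficient}\label{subsec:last}

The factor $h$ in \eqref{eq:ZN} is not close to $1$, and all arcs share the same variable $\eta$. To see that its effect averages out, we condition on an earlier time.

\begin{lem}\label{lem:last}
Let $p\ge2$ and $\epsilon>0$. There are $L\ge2$, $\delta>0$ and $C<\infty$ such that, for all large $N$ and $n=\lfloor N/L\rfloor$,
\[
\big(\EE_n|Z_N(g)-M_n(g)|^p\big)^{1/p}\le M_n\big(\epsilon+C\,1_{\{\kappa_n>\delta\}}\big).
\]
\end{lem}

\begin{proof}
Put $m=N-1$. We have $Z_N(g)\le\|g\|_\infty\|h\|_\infty M_m$. By Lemma \ref{lem:split}(i), this gives the bound on $\{\kappa_n>\delta\}$.

For each $L$, the same lemma allows us to choose $\delta$ so that $\EE_n|M_m/M_n-1|^{2p}\le1$ on $\{\kappa_n\le\delta\}$. On this event, $(Z_N(g)-M_n(g))/M_n$ has conditional $L^{2p}$ norm bounded independently of $L$. By interpolation, it remains to make its conditional $L^2$ norm arbitrarily small.

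Choose a trigonometric polynomial $1+\sum_{0<|l|\le l_0}c_lw^l$ within $\epsilon'$ of $h$ in the uniform norm. Then
\[
|Z_N(g)-M_m(g)|\le\epsilon'\|g\|_\infty M_m+\sum_{0<|l|\le l_0}|c_l|\,\big|\av{gf_me^{il\Psi_m}}\big| .
\]
By \eqref{eq:rec}, $f_me^{il\Psi_m}$ equals $f_nY^{2s,-2l}_{n,m}/\EE Y^{2s,0}_{n,m}$ times an $\Fa_n$-measurable function of modulus one. Lemma \ref{lem:two} and \eqref{eq:cross} give
\[
\EE_n\big|\av{gf_me^{il\Psi_m}}\big|^2\le M_n^2\big(C_lL^{-4l^2/\beta}+C_{l,L}\,\kappa_n^{2/r}\big),
\]
where $C_l$ does not depend on $L$. Finally, $\EE_n|M_m(g)-M_n(g)|^2\le C_LM_n^2\kappa_n^{3/2}$. Choose first $\epsilon'$ small, then $L$ large, and then $\delta$ small.
\end{proof}

\begin{cor}\label{cor:law}
The limit $M_\infty$ has the law \eqref{eq:FB}, and $M_n\to M_\infty$ in $L^q$ for $1\le q<k$.
\end{cor}

\begin{proof}
On $\{\kappa_n>\delta\}$ we have $M_n\le(A_n(r)/\delta)^{1/r}$, and $\EE A_n(r)\to0$. So Lemma \ref{lem:last} gives $\limsup_N\EE|Z_N-M_n|\le\epsilon$. Hence $Z_N\to M_\infty$ in probability, and Theorem \ref{theo:known} identifies the law. For $q\in U$ with $q<k$ we have $\psi(q)<0$. Summing \eqref{eq:incr} over dyadic $n$ then shows that the martingale is bounded in $L^q$.
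\end{proof}

\subsection{The constant $\mathfrak a$}\label{subsec:const}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Let
\[
J_n(q)=\frac{n^{\psi(q)}-1}{\psi(q)}=\int_0^{\log n}e^{\psi(q)v}\,dv .
\]
As $n\to\infty$ and $q\to k$,
\begin{equation}\label{eq:J}
1+n^{\psi(q)}=o(J_n(q)),\qquad \sum_{j\ge0:\ 2^{j+1}\le n}2^{j\psi(q)}\sim\frac{J_n(q)}{\log2}.
\end{equation}
Write $\EE M_n(g)^q$ as a telescoping sum over dyadic scales. Any fixed number of initial terms contributes $O(1)$. The final, incomplete term is $O(n^{\psi(q)})$ by \eqref{eq:incr}. Lemma \ref{lem:universal} and \eqref{eq:J} therefore give
\begin{equation}\label{eq:mart}
\lim_{n\to\infty,\ q\to k}\frac{\EE M_n(g)^q}{J_n(q)}=\frac{\mathfrak a}{\log2}\,\av{g^k}.
\end{equation}

This is a joint limit. We may thus take $g\equiv1$, let $n\to\infty$ with $q<k$ fixed, and then let $q\uparrow k$. By Corollary \ref{cor:law},
\[
\frac{\mathfrak a}{\log2}=\lim_{q\uparrow k}\,(q-1)\Big(1-\frac qk\Big)\frac{\Gamma(1-q/k)}{\Gamma(1-1/k)^q}=\frac{k-1}{\Gamma(1-1/k)^k}.
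\]

It remains to replace $M_n(g)$ by $Z_N(g)$. Take $q=q_N$, and apply Lemma \ref{lem:last} with $p=k+1$, together with Lemma \ref{lem:split}(ii). For $n=\lfloor N/L\rfloor$ this gives
\[
\|Z_N(g)-M_n(g)\|_q\le\epsilon\|M_n\|_q+C_\epsilon\, n^{\psi(q)/q}.
\]
Divide by $J_N(q)^{1/q}$. Since $L$ is fixed, \eqref{eq:J} gives $J_n(q)\sim J_N(q)$. By \eqref{eq:J} and \eqref{eq:mart}, the right side then has upper limit $O(\epsilon)$. As $\epsilon$ is arbitrary, \eqref{eq:main} follows from \eqref{eq:mart}.
\end{proof}

\subsection{The tail probability}\label{subsec:tail}

\begin{proof}[Proof of Theorem \ref{theo:tail}]
Write $t=t_N$ and $y=(\log N)^{-1/2}$. Note that $\psi(k\pm y)=\pm(1-1/k)y+y^2/k$.

Suppose first that $t\ge T_N^+$, and take $q=k+y$. By Markov's inequality and Theorem \ref{theo:main},
\[
t^k\,\PP(Z_N>t)\le Cy^{-1}t^{-y}N^{\psi(q)}\le Cy^{-1}e^{-(\log N)^{\epsilon_0}}\to0 .
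\]

Now suppose that $t\le T_N^-$, and take $q=k-y$. Fix $b,\epsilon\in(0,1)$, and let $n,\delta$ be given by Lemma \ref{lem:last} with $p=k+1$. Then
\begin{equation}\label{eq:small}
t^{-q}n^{\psi(q)}\le C_\epsilon\, t^{-k}e^{-(\log N)^{\epsilon_0}} .
\end{equation}
Summing the second bound in \eqref{eq:incr} over the scales $2^jn$ gives $\|M_\infty-M_n\|_q\le Cy^{-1}n^{\psi(q)/q}$. Lemmas \ref{lem:last} and \ref{lem:split}(ii) give $\EE[|Z_N-M_n|^q;\kappa_n>\delta]\le C_\epsilon n^{\psi(q)}$. By Markov's inequality and \eqref{eq:small},
\[
\PP(|M_\infty-M_n|>bt)+\PP(|Z_N-M_n|>bt,\ \kappa_n>\delta)=o(t^{-k}).
\]

For the remaining event, let $\phi$ be the convex function equal to $u^p$ on $[0,1]$ and to $1+p(u-1)$ on $[1,\infty)$. We use Lemma \ref{lem:last}, then Jensen's inequality with $M_n=\EE_nM_\infty$, and then the bound $\PP(M_\infty>u)\le C_ku^{-k}$:
\[
\PP(|Z_N-M_n|>bt,\ \kappa_n\le\delta)\le\EE\,\phi\Big(\frac{\epsilon M_n}{bt}\Big)\le\EE\,\phi\Big(\frac{\epsilon M_\infty}{bt}\Big)\le C_k\Big(\frac{\epsilon}{bt}\Big)^k\int_0^\infty\phi'(u)u^{-k}\,du .
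\]
The integral is finite because $p>k>1$. Letting $\epsilon\to0$, we conclude that $\PP(|Z_N-M_\infty|>2bt)=o(t^{-k})$ for every $b$. Since $\PP(M_\infty>t)\sim C_kt^{-k}$, the theorem follows on letting $b\to0$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:two}}\label{app:two}

Put $u=(a+t)/2$ and $v=(a-t)/2$, and define $u',v'$ likewise. For $|w|=|w'|=1$ consider
\[
Q(\alpha)=(1-\alpha w)^u(1-\overline{\alpha w})^v(1-\alpha w')^{u'}(1-\overline{\alpha w'})^{v'} .
\]
This function is smooth near $0$. It is bounded on the unit disc, because $|Q(\alpha)|=|1-\alpha w|^a|1-\alpha w'|^{a'}$. Among the monomials in $\alpha,\bar\alpha$ of degree at most three, only $1$ and $|\alpha|^2$ have non-zero mean. Hence, uniformly in $w$ and $w'$,
\begin{equation}\label{eq:step}
\EE Q(\alpha_j)=1+\sigma_j^2\,(uw+u'w')(v\bar w+v'\bar w')+O(j^{-2}).
\end{equation}
Taking $u'=v'=0$ proves (i).

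For (ii), let $n\le j\le m$ and put
\[
P_j=Y^{a,t}_{n,j}(\theta)Y^{a',t'}_{n,j}(\theta'),\qquad y_j=\EE_nP_j,\qquad z_j^\pm=\EE_n\big[P_je^{\pm i(\Psi_j(\theta)-\Psi_j(\theta'))}\big].
\]
By \eqref{eq:step} with $t=t'=0$, the quantities $\EE_n|P_j|$ are bounded. This already proves (ii) when $n|\theta-\theta'|\le1$. Next apply \eqref{eq:step} with $w=e^{i\Psi_j(\theta)}$ and $w'=e^{i\Psi_j(\theta')}$. Writing $\gamma_j=1+\sigma_j^2(uv+u'v')$, we get
\begin{equation}\label{eq:y}
y_{j+1}=\gamma_jy_j+\sigma_j^2\big(uv'z_j^++u'vz_j^-\big)+O(n^{-2}).
\end{equation}
By \eqref{eq:rec}, in passing from $z_j^\pm$ to $z_{j+1}^\pm$ the integrand is multiplied by $e^{\pm i(\theta-\theta')}Q(\alpha_j)$, where $(t,t')$ is replaced by $(t\mp2,t'\pm2)$ in $Q$. So \eqref{eq:step} also gives
\[
\big(e^{\pm i(\theta-\theta')}-1\big)z_j^\pm=z^\pm_{j+1}-z^\pm_j+O(n^{-1}).
\]
The weights $\omega_j=\sigma_j^2\prod_{j<l<m}\gamma_l$ are $O(n^{-1})$, and their increments are $O(n^{-2})$. Summation by parts yields
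\[
\sum_{n\le j<m}\omega_jz_j^\pm=O\big((n|\theta-\theta'|)^{-1}\big).
\]
Solving \eqref{eq:y}, we find
\[
y_m=\prod_{n\le j<m}\gamma_j+O\big((n|\theta-\theta'|)^{-1}\big)+O(n^{-1}).
\]
By \eqref{eq:step}, the product equals $\EE Y^{a,t}_{n,m}\,\EE Y^{a',t'}_{n,m}+O(n^{-1})$. Since $|\theta-\theta'|\le\pi$, this proves (ii). \qed

\section{Localisation estimates}\label{app:local}

This appendix proves Lemma \ref{lem:local}.

\subsection{The mass away from the origin}

Let $a\in[1,q]$ and let $\rho\in(0,1)$ be small. Put $b=q-a\rho$. For $l\ge0$ with $2^l\le\pi n$, let
\[
S=\{\theta\in[-\pi,\pi]:2^l\le n|\theta|<2^{l+1}\},\qquad m=\lceil 2^{-l}n\rceil,\qquad F=f_n/f_m .
\]
For $\theta\in S$ we have $m|\theta|\ge1$. Apply Lemma \ref{lem:two}(ii) successively on the dyadic blocks between $m$ and $n$, starting from the last. Since $\prod_{j\ge0}(1+C2^{-j})<\infty$, we obtain
\[
\EE_m\big[F(0)^bF(\theta)^a\big]\le C\,\frac{e_n(b)}{e_m(b)}\,\frac{e_n(a)}{e_m(a)},\qquad\theta\in S .
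\]
Jensen's inequality, under the weight $F(0)^b$, then gives
\[
\EE_m\big[F(0)^b\av{1_Sf_n^a}^\rho\big]\le C\,\frac{e_n(b)}{e_m(b)}\Big(\frac{e_n(a)}{e_m(a)}\Big)^\rho\av{1_Sf_m^a}^\rho .
\]
By the inequalities of H\"older and Minkowski, $\EE[f_m(0)^b\av{1_Sf_m^a}^\rho]\le e_m(q)\av{1_S}^\rho$. Combining these bounds with \eqref{eq:one},
\[
\EE^*\Big[\Big(\int_{nS}V(x)^a\,\frac{dx}{2\pi}\Big)^\rho\Big]=\frac{n^\rho\,\EE\big[f_n(0)^b\av{1_Sf_n^a}^\rho\big]}{e_n(q)}\le C\,2^{l\rho E},\qquad E=1+\frac{a^2(1+\rho)-2aq}{k}.
\]
When $q=k$ and $\rho=0$, the exponent $E$ is convex in $a$. It equals $1/k-1<0$ at $a=1$, and $1-k<0$ at $a=k$. So $E$ is bounded above by a negative constant for $a\in[1,q]$, provided that $\rho$ is small and $q$ is near $k$.

Summing over $l$, and using the subadditivity of $u\mapsto u^\rho$, proves Lemma \ref{lem:local}(i) for $R_1,R_r,R_q$. The claim for $R'$ follows from $\EE^*[V'(x)\mid\Fa_n]=V(x)$ and the conditional Markov inequality.

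\subsection{Finite-dimensional limits}

We claim that, as $n\to\infty$ and $q\to k$, the process $(\log V(x),\log V'(x))_{x\in\mathbb R}$ has a finite limit in the sense of finite-dimensional distributions. Put
\[
\Lambda_j(x)=\lambda_j(x/n)-\lambda_j(0),\qquad \varphi_j(x)=\Psi_j(x/n)-\Psi_j(0),\qquad \xi_j=\alpha_je^{i\Psi_j(0)} .
\]
Then
\[
\log V(x)=2s\Re\Lambda_n(x),\qquad \log V'(x)=2s\Re\big(\Lambda_{2n}(x)+\lambda_{2n}(0)-\lambda_n(0)\big)-\log\EE Y^{2s,0}_{n,2n},
\]
and $\EE Y^{2s,0}_{n,2n}\to2^{1/k}$. With $\ell(\xi,\varphi)=\log(1-\xi e^{i\varphi})-\log(1-\xi)$, the recursion \eqref{eq:rec} becomes
\begin{equation}\label{eq:chain}
\Lambda_{j+1}=\Lambda_j+\ell(\xi_j,\varphi_j),\qquad \varphi_{j+1}=\varphi_j+x/n-2\Im\ell(\xi_j,\varphi_j),
\end{equation}
started from $\Lambda_0=0$ and $\varphi_0=x/n$.

Under $\PP^*$ the $\xi_j$ are independent. For $j<n$, the law of $\xi_j$ is that of $\alpha_j$ tilted by the bounded weight $|1-\xi|^{2sq}$. For $j\ge n$ there is no tilt. Taylor expansion gives
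\[
\EE^*\xi_j=-sq\,\sigma_j^21_{\{j<n\}}+O(j^{-2}),\qquad \EE^*|\xi_j|^2=\sigma_j^2+O(j^{-2}),\qquad \EE^*\xi_j^2=O(j^{-2}).
\]
We have $\partial_\varphi\ell=-i\xi e^{i\varphi}/(1-\xi e^{i\varphi})$. For $j$ larger than some constant $j_1$, also $\EE^*[|\xi_j|^3(1-|\xi_j|)^{-3}]=O(j^{-3/2})$. Hence, for $j\ge j_1$ and uniformly in $\varphi$,
\begin{equation}\label{eq:lip}
\EE^*\partial_\varphi\ell(\xi_j,\varphi)=-ie^{i\varphi}\,\EE^*\xi_j+O(j^{-3/2}),\qquad \EE^*|\partial_\varphi\ell(\xi_j,\varphi)|^2=O(j^{-1}).
\end{equation}

\paragraph{The restarted chain.} Fix $\epsilon>0$. Let $(\tilde\Lambda_j,\tilde\varphi_j)$ solve \eqref{eq:chain} with the same $\xi_j$, but started from $(0,0)$ at time $j_0=\lfloor\epsilon n\rfloor$. The conditional means and covariances of its increments are given by the expansions above, and their third absolute moments are $O(n^{-3/2})$.

The standard diffusion approximation \cite[Section 7.4]{EK} therefore applies, on the time intervals $j/n\in[\epsilon,1]$ and $[1,2]$. Jointly for finitely many $x$, the chain converges to the solution of
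\[
d\tilde\Lambda_u=(1-e^{i\tilde\varphi_u})\,d\zeta_u,\qquad d\tilde\varphi_u=x\,du-2\Im d\tilde\Lambda_u,\qquad d\zeta_u=\sqrt{\frac2{\beta u}}\,dW_u-1_{\{u\le1\}}\frac{du}{su}.
\]
Here $W$ is a complex Brownian motion with $\EE|W_1|^2=1$, and the coefficients are bounded and Lipschitz on each of the two intervals. Jointly with this, $\lambda_{2n}(0)-\lambda_n(0)$ converges to $\zeta_1-\zeta_2$.

\paragraph{Removing the restart.} It remains to show that $\Lambda_n-\tilde\Lambda_n$ and $\Lambda_{2n}-\tilde\Lambda_{2n}$ tend to $0$ in probability, when $n\to\infty$ and then $\epsilon\to0$. We treat $x>0$; negative $x$ is symmetric. Constants may now depend on $x$.

The map $\varphi\mapsto\varphi-2\Im\ell(\xi,\varphi)$ fixes $0$ and has derivative $(1-|\xi|^2)/|1-\xi e^{i\varphi}|^2>0$. So $\varphi_j\ge0$ for all $j$, and $0\le\tilde\varphi_j\le\varphi_j$ for $j\ge j_0$. By \eqref{eq:lip}, after increasing $j_1$ if necessary,
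\begin{equation}\label{eq:drift}
\partial_\varphi\,\EE^*\big[-2\Im\ell(\xi_j,\varphi)\big]=-2sq\,\sigma_j^2\cos\varphi+O(j^{-3/2})\le0\qquad(|\varphi|\le1,\ j_1\le j<n).
\end{equation}

On $\Fa_{j_1}$ the density $d\PP^*/d\PP$ is bounded. Under $\PP$ we have $\EE\varphi_{j_1}=(j_1+1)x/n$. Hence $\EE^*\varphi_{j_1}\le C/n$, and $\Lambda_{j_1}\to0$ in probability.

Let $\tau=\inf\{j\ge j_1:\varphi_j>1\}$. Fix $u_0\in(\epsilon,1)$ and put $j_2=\lfloor u_0n\rfloor$. By \eqref{eq:drift}, $\varphi_j-jx/n$ stopped at $\tau$ is a supermartingale on $[j_1,n]$. Therefore
\[
\EE^*\varphi_{j\wedge\tau}\le Cj/n\quad(j_1\le j\le n),\qquad \PP^*(\tau\le j_2)\le Cu_0 .
\]
For $\varphi\in[0,1]$, \eqref{eq:lip} gives $|\EE^*\ell(\xi_j,\varphi)|+\EE^*|\ell(\xi_j,\varphi)|^2\le C\varphi/j$. Sum this over $j<j_2\wedge\tau$, for both chains, separating the drift from the martingale part. We find that $\Lambda_{j_2\wedge\tau}-\Lambda_{j_1}$ and $\tilde\Lambda_{j_2}1_{\{\tau>j_2\}}$ have $L^1(\PP^*)$ norms $O(\sqrt{u_0})$.

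By \eqref{eq:drift} again, on $\{\tau>j_0\}$ the difference $\varphi_j-\tilde\varphi_j$, stopped at $\tau$, is a non-negative supermartingale on $[j_0,n]$. Thus
\[
\EE^*\big[\varphi_{j_2}-\tilde\varphi_{j_2};\,\tau>j_2\big]\le C\epsilon .
\]
Finally, \eqref{eq:lip} and Gronwall's inequality give, for $j_2\le j\le2n$,
\[
\EE^*\Big[\big|(\Lambda_j-\Lambda_{j_2})-(\tilde\Lambda_j-\tilde\Lambda_{j_2})\big|^2\,\Big|\,\Fa_{j_2}\Big]\le C_{u_0}\,|\varphi_{j_2}-\tilde\varphi_{j_2}|^2 .
\]
Let $n\to\infty$, then $\epsilon\to0$, and then $u_0\to0$. This proves the required closeness.

It follows that the limiting laws of the restarted chains are Cauchy in the Prokhorov metric as $\epsilon\to0$, and that the original chain converges to their limit. The claim is proved.

\subsection{Proof of Lemma \ref{lem:local}(ii)}

For fixed $L$ and $K$, consider the integrals over $[-L,L]$ of $(V\wedge K)^a$, for $a\in\{1,r,q\}$, and of $V'\wedge K$. They are bounded. Their mixed moments converge, by Fubini's theorem and the finite-dimensional convergence. So they converge jointly in distribution.

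We now remove the truncation at $K$. By rotation invariance,
\[
\EE^*\big[V(x)^q;\,V(x)>K\big]=\PP^*\big(V(-x)<1/K\big).
\]
This is at most $1$. For each $x$ it tends to $0$ when $n\to\infty$ and then $K\to\infty$, because $\log V(-x)$ is tight. Integrating over $[-L,L]$ removes the truncation from $R_1,R_r,R_q$. For $R'$ we use $\EE^*V'(x)^q=e_{2n}(q)/e_n(q)\le C$, where $q$ is bounded away from $1$. Part (i) then allows us to let $L\to\infty$, and the joint convergence follows.

For positivity, note that $\int_0^1V(x)^a\,dx\le\delta$ forces $V^a\le2\delta$ on at least half of $[0,1]$. This event therefore has probability at most $2\int_0^1\PP^*(V(x)^a\le2\delta)\,dx$. By tightness of $\log V(x)$, this bound vanishes when $n\to\infty$ and then $\delta\to0$. The same argument applies to $V'$. \qed

\end{document}
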